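\documentclass{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{remark}[defi]{Remark}
\newtheorem{prob}[defi]{Problem}

\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bT}{\mathbf T}
\newcommand{\ethb}{\overline{\eth}}

\title{Commuting Operators for Vector and Tensor Slepian Functions\\
on the Double Polar Cap and the Belt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\bigskip
\noindent\textbf{Abstract}

\medskip\noindent
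Michel, Plattner, and Seibert found a differential operator that commutes with the
spin-weighted concentration operator of a spherical cap. They left open the case of two
antipodal polar caps and of the belt between them. We solve this problem for all spin
weights by allowing the operator to contain the antipodal map. For every spin weight $N$,
every bandlimit, and every cap size, each azimuthal block of the kernel matrix commutes with
a band matrix that has a simple spectrum and a half-bandwidth of at most $4N^2-4|N|+2$.
For vector fields and for tensor fields of rank 2, we give commuting operators of orders
2 and 4 in closed form. These orders are minimal in the class of operators considered.

\section{Introduction}

Slepian functions on the sphere are bandlimited functions whose energy is concentrated as
well as possible in a given region. One of their first applications was the polar gap problem
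\cite{ASS}: a satellite on an inclined orbit covers a belt around the equator and misses two
antipodal caps. Such satellites also measure vector and tensor fields, for which Slepian
functions were developed in \cite{JB,MPS,PS}, among other works.

The concentration eigenvalues accumulate near $0$ and $1$, which makes a direct computation
of the eigenvectors difficult. One therefore looks for a commuting matrix with few diagonals
and a simple spectrum. For scalar functions, such matrices are known for the cap and for the
double cap \cite{GS,GLP,SD}. Jahn and Bokor \cite{JB} treated vector fields on a cap.
Michel, Plattner, and Seibert \cite{MPS} extended the result for the cap to every spin weight
$N$, and hence to every tensor rank. They list the double cap and the belt for vector and
tensor fields as an open problem \cite[Section 5.2]{MPS}.

The scalar solution for the double cap separates the even from the odd functions. The recent
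commuting operators with reflections of Castro and Gr\"unbaum \cite{CG} and of Tertuliano
da Silva \cite{TdS} also concern problems that split into two scalar ones. This splitting is
not available here, because the reflection in the equator turns spin weight $N$ into $-N$.
We therefore follow the reflection by a differential operator that leads back from $-N$
to $N$. For every azimuthal order, this gives the following results.
\begin{itemize}
\item There is a nonconstant commuting operator of order at most $2\lceil N^2/2\rceil$
(Theorem~\ref{thm:commute}).
\item There is a commuting operator of order at most $4N^2-4|N|+2$ whose band matrix has a
simple spectrum. No bandlimit and no cap size is excluded (Theorem~\ref{thm:simple}).
\item For $|N|=1$ and $|N|=2$, there are closed formulas of the minimal orders 2 and 4
(Theorems~\ref{thm:vector} and~\ref{thm:tensor}).
\end{itemize}

The existence proof compares the dimension of a space of operators with the number of
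conditions at the bandlimit. This strategy is due to Gr\"unbaum and Yakimov \cite{GY} and was
developed in \cite{CY,CGYZ}. The closest general result is the main theorem of \cite{CGYZ}
on matrix-valued Darboux transformations. It is stated for intervals with one interior
endpoint and makes no assertion about the spectrum. To obtain a simple spectrum, we let all
commuting operators act on the solutions of one of them, an idea of Burchnall and Chaundy
\cite{BC}, and recover the concentration eigenvalue from the monodromy of these solutions.

\section{Preliminaries}

\subsection{Spin-Weighted Spherical Harmonics}

We use the conventions of \cite{MPS}. A point $\xi(t,\varphi)$ of the unit sphere $\Omega$ has
the third coordinate $t$ and the longitude $\varphi$. We fix $b\in(0,1)$ and an azimuthal order
$j\in\mathbb Z$, identify $f(t)e^{ij\varphi}$ with $f$, and write
\[
\partial=\frac{\mathrm d}{\mathrm dt},\qquad s=\sqrt{1-t^2},\qquad \sigma=b^2-t^2,\qquad
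\rho f(t)=f(-t).
\]
The antipodal map $\mathcal AF(\xi)=F(-\xi)$ becomes $(-1)^j\rho$, and the operators of Newman
and Penrose become
\[
\eth_N=s\partial+\frac{Nt+j}{s},\qquad \ethb_N=s\partial-\frac{Nt+j}{s}.
\]
For $N\in\mathbb Z$ and $n\ge n_j:=\max\{|N|,|j|\}$, let
${}_NY_{n,j}=(2\pi)^{-1/2}\psi^N_n(t)e^{ij\varphi}$, and let $\psi^N_n=0$ for $n<n_j$.

\begin{lemma}\label{lem:known}
The functions $\psi_n^N$, $n\ge n_j$, are real and orthonormal in $\mathrm L^2(-1,1)$. The
function $\psi^N_n$ is the product of $(1-t)^{|j+N|/2}(1+t)^{|j-N|/2}$ and a polynomial of
degree $n-n_j$. Moreover, $\mathcal A\psi^N_n=(-1)^n\psi_n^{-N}$ and
\begin{gather}
\eth_N\psi^N_n=\sqrt{(n-N)(n+N+1)}\,\psi^{N+1}_n,\qquad
\ethb_N\psi^N_n=-\sqrt{(n+N)(n-N+1)}\,\psi^{N-1}_n,\label{eq:ladder}\\
t\psi^N_n=\alpha^N_n\psi^N_{n-1}-\frac{Nj}{n(n+1)}\psi^N_n+\alpha^N_{n+1}\psi^N_{n+1},\qquad
\alpha^N_n=\frac1n\sqrt{\frac{(n^2-N^2)(n^2-j^2)}{4n^2-1}},\label{eq:rec}
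\end{gather}
where only the last term of the recursion is present for $n=0$.
\end{lemma}

\noindent See \cite[Section 2.3]{MPS} and \cite[Chapter 4]{Ed}. Let $\cP^N$ be the linear span
of the $\psi^N_n$. By Lemma~\ref{lem:known}, $\eth_N$ and the multiplication by $s$ map $\cP^N$
into $\cP^{N+1}$, while $\ethb_N$ and the multiplication by $s$ map it into $\cP^{N-1}$.
By \eqref{eq:ladder}, the formal adjoint $-\ethb_{N+1}$ of $\eth_N$ is also its adjoint on
these spaces. Hence, integration by parts produces no boundary terms at the poles.

\subsection{A Polynomial Model}

We fix a bandlimit $L\ge n_j$ and put
\[
\nu=\min\{|N|,|j|\},\qquad \beta=n_j-\nu,\qquad d=L-\beta,\qquad d'=-d-2\beta-2,\qquad
w=(1-t^2)^\beta .
\]
Up to signs, the $\psi^N_n$ do not change if $(N,j)$ is replaced by $(j,N)$ or by $(-N,-j)$,
and $\rho$ changes the sign of $N$. Until the end of Section~\ref{sec:main}, we may therefore
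assume that $N=\nu\le j$. The substitution $f=s^\beta u$ turns $\cP^N$ and its subspace of
functions with bandlimit $L$ into
\[
\cP=(1-t)^\nu\CC[t],\qquad \cV=\{u\in\cP\mid\deg u\le d\}.
\]
The letter $c$ always stands for $b$ or $1$. We use the bilinear forms
$\langle u,v\rangle_c=\int_{-c}^c uvw\,\mathrm dt$.

\begin{defi}
Let $\cD$ be the algebra of all $T=A+B\rho$, where $A$ and $B$ are differential operators with
coefficients in $\CC[t,(1-t^2)^{-1}]$. The order of $T$ is the larger of the orders of $A$
and $B$. We say that $T$ has height at most $m$ if, for all $i$, the coefficients of
$\partial^i$ in $A$ and $B$ are $O(t^{i+m})$ as $t\to\infty$. We put
\[
T^-=A-B\rho,\qquad T^*=A^*+\rho B^*,\qquad
\bT=\begin{pmatrix}A&B\\ \rho B\rho&\rho A\rho\end{pmatrix},
\]
where $A^*$ and $B^*$ are the formal adjoints for $w\,\mathrm dt$. We call $T$ formally
symmetric if $T^*=T$.
\end{defi}

\noindent The matrix differential operator $\bT$ satisfies
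$\bT(u,\rho u)=(Tu,\rho Tu)$ and $\bT(g,-\rho g)=(T^-g,-\rho T^-g)$.

For formal Laurent series $g,v\in\CC((1/t))$, let $[g,v]$ be the coefficient of $t^{-1}$ in
$gvw$. Further, let
\[
\cY^+=t^d\CC[[1/t]],\qquad \cY^-=t^{d'}\CC[[1/t]],\qquad \cP'=w^{-1}(1-t)^{-\nu}\CC[t],\qquad
\Lambda_c(t)=\int_{-c}^c\frac{\mathrm dy}{t-y}=\log\frac{t+c}{t-c}.
\]
Note that $\cV=\cP\cap\cY^+$ and that $\Lambda_c$ is odd.

\begin{lemma}\label{lem:pair}
We have $[u\Lambda_c,v]=\langle u,v\rangle_c$ for $u,v\in\cP$. The annihilators of $\cP$,
$\cY^+$, and $\cV$ under $[\cdot,\cdot]$ are $\cP'$, $\cY^-$, and the direct sum
$\cP'\oplus\cY^-$. If $T\in\cD$ is formally symmetric, then $[g,Tv]=[T^-g,v]$.
\end{lemma}

\begin{proof}
The first two assertions follow by comparing coefficients. For the third, note that a
derivative has no term $t^{-1}$ and that $[g,\rho v]=-[\rho g,v]$.
\end{proof}

\section{Spin-Weighted Slepian Functions for the Belt and the Double Cap}\label{sec:main}

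\subsection{The Concentration Problem}

Let $R=\{\xi(t,\varphi)\in\Omega\mid |t|\le b\}$ be the belt. Its kernel matrix $K^N$ from
\cite[Section 3.1]{MPS} has one block for each $j$, with the entries
$\int_{-b}^b\psi^N_n\psi^N_{n'}\,\mathrm dt$, $n_j\le n,n'\le L$. The associated integral
operator $K:\cP\to\cV$ is characterized by
$\langle Ku,v\rangle_1=\langle u,v\rangle_b$ for all $v\in\cV$.

\begin{prob}
Find the Slepian functions of $R$, that is, the nonzero $u\in\cV$ with $Ku=\lambda u$.
\end{prob}

\noindent For the double cap $\Omega\setminus R$, the operator on $\cV$ is $1-K$. Thus, both
regions have the same Slepian functions and the same commuting matrices.

\begin{lemma}\label{lem:K}
The eigenvalues of $K$ on $\cV$ are simple.
\end{lemma}

\begin{proof}
Clearly, $0<\lambda<1$. A multiple eigenvalue has a real eigenfunction $u$ with $u(b)=0$.
Then $v=u\,(b+t)/(b-t)$ lies in $\cV$, and
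\[
0=\langle u,v\rangle_b-\lambda\langle u,v\rangle_1
=\int_{-1}^1\bigl(\mathbf 1_{[-b,b]}-\lambda\bigr)\frac{b+t}{b-t}\,u^2w\,\mathrm dt .
\]
This is impossible, since the integrand is positive almost everywhere.
\end{proof}

\noindent A similar sign argument for a single cutoff is used in \cite{TdS}.

\subsection{Commuting Operators}

\begin{defi}\label{def:adm}
A formally symmetric operator $T\in\cD$ is called admissible if
\begin{enumerate}
\item[(A1)] $T\cP\subset\cP$ and $\langle Tu,v\rangle_c=\langle u,Tv\rangle_c$ for all
$u,v\in\cP$ and $c\in\{b,1\}$,
\item[(A2)] $T\cY^+\subset\cY^+$.
\end{enumerate}
Let $\cC$ be the space of admissible operators, and let $\cC_\ell$ consist of those of order at
most $2\ell$.
\end{defi}

\noindent Condition (A1) is the symmetry on the sphere and on the belt. Condition (A2)
expresses that the bandlimit is preserved, see Remark~\ref{rem:A2}. By Lemma~\ref{lem:pair},
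it implies $T^-\cY^-\subset\cY^-$. The real and imaginary parts of an admissible operator are
admissible, so that $\cC_\ell$ has a real basis.

\begin{theorem}\label{thm:commute}
Let $N,j\in\mathbb Z$, $L\ge n_j$, $0<b<1$, and $\nu=\min\{|N|,|j|\}$.
\begin{enumerate}
\item Every $T\in\cC_\ell$ maps $\cV$ into itself and satisfies $KT=TK$ on $\cP$. Its matrix in
the basis of the spin-weighted spherical harmonics is symmetric, and its entries vanish for
$|n-n'|>2\ell$.
\item For $\ell\ge\nu$, we have $\dim\cC_\ell\ge2\ell+2-\nu^2$. In particular, there is a
nonconstant admissible operator of order at most $2\lceil\nu^2/2\rceil$.
\item Every nonconstant admissible operator $A+B\rho$ has $B\ne0$ and an order of at least
$2\nu$.
\end{enumerate}
\end{theorem}

\noindent For the proof, we turn (A1) into local conditions, determine the possible leading
coefficients, and construct operators that attain them. With $x=t-c$, let
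$\cW(k_0,k_1)=x^{k_0}\CC[[x]]+x^{k_1}\CC[[x]]\log x$ and
\[
\cW_b=\cW(0,0)\oplus\cW(0,0),\qquad \cW_1=\cW(-\beta-\nu,\nu)\oplus\cW(-\beta,0).
\]
Expansions of multivalued functions at $c$ are always taken from the upper half-plane.

\begin{lemma}\label{lem:local}
A formally symmetric $T\in\cD$ satisfies (A1) if and only if $\bT$ preserves $\cW_b$ and
$\cW_1$. In this case,
\begin{equation}\label{eq:z}
T^-\cP'\subset\cP'\qquad\text{and}\qquad
z_c(u):=T^-(u\Lambda_c)-(Tu)\Lambda_c\in\cP'\quad\text{for all }u\in\cP.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Lambda_c$ is odd, $z_c(u)$ is a rational function, with poles at most at $\pm b$
and $\pm1$. If $T\cP\subset\cP$, then Lemma~\ref{lem:pair} gives $T^-\cP'\subset\cP'$ and
$[z_c(u),v]=\langle u,Tv\rangle_c-\langle Tu,v\rangle_c$ for $v\in\cP$. Thus, (A1) is
equivalent to $T\cP\subset\cP$ together with \eqref{eq:z}.

If (A1) holds, then $T^-$ preserves $\cP'+\cP\Lambda_c$. For $g$ in this space, the expansion
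of $(g,-\rho g)$ at $c$ lies in $\cW_c$. By Hermite interpolation at $\pm c$, these expansions
approximate every element of $\cW_c$ to any order in $x$. Hence, $\bT$ preserves $\cW_c$.

Conversely, let $\bT$ preserve both spaces. The coefficients of $\log x$ in $\cW_1$ show that
$T\cP\subset\cP$. The pairs $(u,\rho u)\Lambda_c$ and $(Tu,\rho Tu)\Lambda_c$ have expansions
in $\cW_b$ and in $\cW_1$. So does, therefore, $(z_c(u),-\rho z_c(u))$, which means that
$z_c(u)\in\cP'$.
\end{proof}

\begin{lemma}\label{lem:lead}
Let $T=A+B\rho\in\cD$, not necessarily formally symmetric, and let $\bT$ preserve $\cW_b$ and
$\cW_1$.
\begin{enumerate}
\item Let $k=\lceil r/2\rceil$. An entry of $\bT$ of order $r$ lowers the powers of $x$ by at
most $r/2$. If $A$ has order $r$, then its leading coefficient is a polynomial divisible by
$s^{2k}\sigma^k$. If $B$ has order $r$, then its leading coefficient is a polynomial divisible
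by $s^{2\max\{k,\nu\}}\sigma^k$.
\item If, in addition, $T\ne0$, $T\cY^+\subset\cY^+$, and $T^-\cY^-\subset\cY^-$, then $T$ has an
even order $2\ell$ and height at most $2\ell$. The coefficients of $\partial^{2\ell}$ in
$A\pm B$ are $\gamma_\pm(s^2\sigma)^\ell$ with constants $\gamma_\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Near $c$, write the entry as $\sum_m x^{-m}p_m(x\partial)$ with polynomials $p_m$ of degree
at most $r$. It maps a component $\cW(k_0,k_1)$ of $\cW_c$ into a component $\cW(k_0',k_1')$.
Each term does the same, because these spaces are graded by the power of $x$. In all cases,
$k_0+k_1=k_0'+k_1'$. For $m>0$ and large $n$, the part of the first space with powers below $n$
therefore has $2m$ more dimensions than the part of the second with powers below $n-m$.
Thus, the kernel of $p_m(x\partial)$ has dimension at least $2m$, and $p_m\ne0$ implies
$2m\le r$.

At $c=1$, we obtain more for the off-diagonal entries. For $B$, the logarithmic terms give
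$p_m(n)=0$ for $0\le n<m+\nu$. For $\rho B\rho$, the pure powers give $p_m(n)=0$ for
$-\beta-\nu\le n<m-\beta$. In both cases, $p_m\ne0$ implies $m+\nu\le r$. The assertions follow,
because the $m$-th term contributes a multiple of $x^{r-m}$ to the coefficient of $\partial^r$.

2. Let $r$ be the order of $T$, and write $(A\pm B)t^n=\sum_m q^\pm_m(n)t^{n+m}$ with
polynomials $q_m^\pm$ of degree at most $r$. For $m\ge1$ and a sign $\varepsilon$, the
hypotheses give
\begin{equation}\label{eq:zeros}
q_m^\varepsilon(n)=0\quad\text{if}\quad
\begin{cases}
d-m<n\le d\ \text{ and }\ (-1)^n=\varepsilon,\quad\text{or}\\
d'-m<n\le d'\ \text{ and }\ (-1)^n=-\varepsilon.
\end{cases}
\end{equation}
As $d$ and $d'$ have the same parity, these are $m$ different zeros. Hence, $q_m^\pm=0$ for
$m>r$, and $T$ has height at most $r$. The coefficients of $\partial^r$ in $A\pm B$ thus have
degree at most $2r$. They are not both zero, and they are divisible by
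$(s^2\sigma)^{\lceil r/2\rceil}$, which has degree $4\lceil r/2\rceil$. This proves the claim.
\end{proof}

\noindent Now let $\ell\ge\nu$. We define two families of operators on $\cP^\nu$ and transfer
them to $\cP$ by $f=s^\beta u$. With $\eth^k=\eth_{\nu+k-1}\cdots\eth_\nu$, the first family is
\[
E_{k,i}=(\eth^k)^*\,\sigma^kt^i\,\eth^k,\qquad 0\le k\le\ell,\quad 0\le i\le2\ell-2k .
\]
For the second, let $0\le r\le2\ell$, $k=\lceil r/2\rceil$, and $\kappa=\max\{k,\nu\}$. We choose
one product of $2\kappa$ factors that leads from $\cP^{-\nu}$ to $\cP^\nu$, with $\kappa+\nu$
factors raising the spin weight and $\kappa-\nu$ lowering it. Exactly $r$ factors are to be of
type $\eth$ or $\ethb$, and the others are equal to $s$. We insert $\sigma^kt^{2i}$ at a place
with at most $k$ differentiating factors on either side, call the result $X_{r,i}$, and put
\[
F_{r,i}=X_{r,i}\rho+(X_{r,i}\rho)^*,\qquad i\ge0,\quad 2\kappa+2k-r+2i\le2\ell .
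\]

\begin{lemma}\label{lem:basis}
The $E_{k,i}$ and $F_{r,i}$ form a basis of the space of formally symmetric $T\in\cD$ that
satisfy (A1) and have order and height at most $2\ell$. Their number is
$2\ell^2+3\ell+2-\nu^2$.
\end{lemma}

\begin{proof}
The operators lie in $\cD$, since they contain an even number of factors $s$, $\eth$, $\ethb$.
Each factor $s$ or $t$ adds $1$ to the height, and $\eth$ and $\ethb$ add nothing. This gives
the bound for the height. By the remarks after Lemma~\ref{lem:known}, the operators preserve
$\cP$ and are symmetric for $c=1$. They are symmetric for $c=b$, because at most $k$
integrations by parts are needed on either side of the factor $\sigma^k$, which leaves no
boundary terms at $\pm b$.

Up to nonzero constants, $E_{k,i}$ has the leading term $s^{2k}\sigma^kt^i\partial^{2k}$, and
$F_{r,i}$ has the leading term $s^{2\kappa}\sigma^kt^{2i}\partial^r\rho$. Hence, the operators
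are linearly independent. If $A+B\rho$ lies in the space in question, then formal symmetry
implies that $A$ has even order and that the leading coefficient of $B$ is even. By
Lemma~\ref{lem:lead}(1) and the bound for the height, both leading terms are combinations of
those just listed. We subtract these combinations and use induction on the orders.

There are $(\ell+1)^2$ operators $E_{k,i}$. Counting even and odd $r$ separately, we find
\[
\sum_{k=0}^\ell\bigl(\ell+1-\max\{k,\nu\}\bigr)+\sum_{k=1}^\ell\bigl(\ell-\max\{k,\nu\}\bigr)
=\ell^2+\ell+1-\nu^2
\]
operators $F_{r,i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:commute}]
1. The operator $T$ preserves $\cV=\cP\cap\cY^+$. For $u\in\cP$ and $v\in\cV$, we obtain
\[
\langle KTu,v\rangle_1=\langle Tu,v\rangle_b=\langle u,Tv\rangle_b=\langle Ku,Tv\rangle_1
=\langle TKu,v\rangle_1 .
\]
This uses only (A1) and $T\cV\subset\cV$. By Lemmas~\ref{lem:local} and~\ref{lem:lead}, $T$
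raises degrees by at most $2\ell$. Together with the symmetry, this gives the band structure.

2. By Lemma~\ref{lem:lead}, $\cC_\ell$ is the subspace that (A2) cuts out of the space in
Lemma~\ref{lem:basis}. For an operator of height at most $2\ell$, condition (A2) reads
\begin{equation}\label{eq:system}
\text{the coefficient of $t^{d+k}$ in $Tt^{d-i}$ is zero}\qquad(k\ge1,\ i\ge0,\ i+k\le2\ell).
\end{equation}
These are $2\ell^2+\ell$ linear equations, so that $\dim\cC_\ell\ge2\ell+2-\nu^2$. The choice
$\ell=\lceil\nu^2/2\rceil\ge\nu$ makes this bound at least $2$.

3. Let $2\ell$ be the order. If $B=0$, then $\ell\ge1$ by Lemma~\ref{lem:lead}(2), and
$q^+_{2\ell}=q^-_{2\ell}$ has degree exactly $2\ell$. Since $d'<d$, \eqref{eq:zeros} gives more
than $2\ell$ zeros, a contradiction. Thus, $B\neq0$. If $B$ has order $r$, then its leading
coefficient has degree at least $r+2\nu$ and at most $r+2\ell$, by Lemma~\ref{lem:lead}.
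\end{proof}

\begin{remark}\label{rem:A2}
If $T\in\cD$ has order $r$ and $\dim\cV\ge2r+2$, then $T\cV\subset\cV$ already implies (A2).
For large bandlimits, Theorem~\ref{thm:commute}(3) therefore covers all formally symmetric
$T\in\cD$ that satisfy (A1) and preserve the bandlimit.
\end{remark}

\begin{proof}
Let $m$ be the largest index with $(q_m^+,q^-_m)\ne(0,0)$. The space $\cV$ contains a polynomial
of each degree $\nu,\dots,d$. If $m>d-\nu$, both $q_m^\pm$ would thus have $r+1$ zeros. Hence,
$m\le d-\nu$, and (A2) follows from $\cY^+=\cV+t^{\nu-1}\CC[[1/t]]$.
\end{proof}

\subsection{Computation of the Slepian Functions}

A commuting matrix determines the Slepian functions only if its spectrum is simple. For the
cap, this follows from the tridiagonal form \cite[Section 3.3]{MPS}. Our matrices have more
diagonals and require a different argument.

\begin{theorem}\label{thm:simple}
Let $N,j\in\mathbb Z$, $L\ge n_j$, $0<b<1$, and $\ell_*=2\nu^2-2\nu+1$. Every real
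$T\in\cC_{\ell_*}$ outside a finite union of hyperplanes has a simple spectrum on $\cV$. The
eigenfunctions of such an operator in $\cV$ are exactly the Slepian functions.
\end{theorem}

\noindent By Lemma~\ref{lem:K}, every Slepian function is an eigenfunction of every admissible
operator. We first show that these eigenvalues determine $\lambda$, and then we bound the
order that is needed. Let $G_\ell\subset\CC^2$ be the space of the pairs $(\gamma_+,\gamma_-)$
for which some $A+B\rho\in\cC_\ell$ has the coefficients $\gamma_\pm(s^2\sigma)^\ell$ of
$\partial^{2\ell}$ in $A\pm B$.

\begin{lemma}\label{lem:alg}
The space $\cC$ is a commutative algebra without nonzero nilpotent elements. With the
componentwise product, $G_kG_\ell\subset G_{k+\ell}$. Furthermore,
$\sum_{k\ge0}(2-\dim G_k)\le\nu^2$.
\end{lemma}

\begin{proof}
A commutator $C$ of admissible operators satisfies $C^*=-C$. If $C\ne0$, then
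Lemma~\ref{lem:lead}(2) applies to it and shows that $C^*$ and $C$ have the same leading terms,
a contradiction. Products of admissible operators are therefore formally symmetric, and they
are admissible by Lemma~\ref{lem:local}. The pairs $(\gamma_+,\gamma_-)$ multiply, because
$\rho$ commutes with $(s^2\sigma)^\ell\partial^{2\ell}$. This also excludes nilpotent elements.
Finally, $\dim\cC_\ell=\sum_{k\le\ell}\dim G_k$, and we apply Theorem~\ref{thm:commute}(2).
\end{proof}

\noindent In particular, $G_k=\CC^2$ for large $k$. We fix an operator $T\in\cC$ of order
$2\ell>0$ with $\gamma_+\gamma_-\ne0$. The leading coefficient of $\bT$ is invertible except at
$\pm b$ and $\pm1$. For $\mu\in\CC$, the holomorphic solutions of $\bT\mathbf f=\mu\mathbf f$ on
the upper half-plane thus form a space $\cS_\mu$ of dimension $4\ell$, on which $\cC$ acts.
We use the classical fact that formal solutions at a regular singular point converge, also if
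they contain logarithms \cite[Chapter 4]{CL}.

\begin{lemma}\label{lem:sol}
The following holds for all $\mu\in\CC$.
\begin{enumerate}
\item $\bT-\mu$ maps $\cW_c$ onto itself, and every $\mathbf f\in\cS_\mu$ has an expansion in
$\cW_c$ at $c$.
\item $T-\mu$ maps $t^{-2\ell}\cY^+$ bijectively onto $\cY^+$, and $T^--\mu$ maps
$t^{-2\ell}\cY^-$ bijectively onto $\cY^-$. We have $\cS_\mu=\cS^+_\mu\oplus\cS_\mu^-$, where
$\cS_\mu^\pm$ consists of the solutions $(y,\pm\rho y)$ with $y\in\cY^\pm$. The first $2\ell$
coefficients of $y$ are coordinates on $\cS^\pm_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By Lemma~\ref{lem:lead}, $\bT-\mu=\sum_{i\ge0}x^{i-\ell}P_i(x\partial)$ with matrix
polynomials $P_i$ of degree at most $2\ell$, where the coefficient of degree $2\ell$ in $P_0$ is
invertible. Thus, $c$ is a regular singular point, and $P_0(n)$ is invertible for large $n$.
For large $n$, the operator $\bT-\mu$ therefore maps the part of $\cW_c$ with powers
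$\ge n+\ell$ bijectively onto the part with powers $\ge n$. Consequently, the dimension of its
kernel in $\cW_c$ exceeds that of its cokernel by $4\ell$. The kernel consists of convergent
solutions and has dimension at most $4\ell$. Both assertions follow.

2. The polynomials $q^\pm_{2\ell}$ have degree exactly $2\ell$, so that \eqref{eq:zeros} lists
all their zeros. This proves the bijectivity. Hence, the first $2\ell$ coefficients of a formal
solution in $\cY^\pm$ are arbitrary and determine the others, which depend polynomially on
$\mu$. Infinity is a regular singular point, since the height is at most $2\ell$. We thus obtain
$4\ell$ independent convergent solutions.
\end{proof}

\noindent Let $J$ act as $\pm1$ on $\cS^\pm_\mu$. Let $U_c\mathbf f\in\cS_\mu$ be the coefficient
of $\log x$ in the expansion of $\mathbf f$ at $c$. Then $1+2\pi iU_c$ is the monodromy around
$c$, and $U_c^2=0$. The maps $J$, $U_b$, and $U_1$ commute with $\cC$. In the coordinates of
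Lemma~\ref{lem:sol}(2), the $U_c$ are matrices that depend holomorphically on $\mu$, and each
element of $\cC$ acts by a block-diagonal matrix that is polynomial in $\mu$.

\begin{lemma}\label{lem:mon}
\begin{enumerate}
\item Let $u$ be a Slepian function with $Ku=\lambda u$ and $Tu=\mu u$, and let
$\mathbf u=(u,\rho u)\in\cS_\mu^+$. There is a $\mathbf g\in\cS^-_\mu$ with
$U_b\mathbf g=-\mathbf u$ and $U_1\mathbf g=\lambda\mathbf u$, on which $\cC$ acts by the same
scalars as on $\mathbf u$.
\item If $\mathbf g\in\cS^-_\mu$ satisfies $U_b\mathbf g=0$, $U_1\mathbf g\in\cS_\mu^+$, and
$U_bU_1\mathbf g=0$, then $\mathbf g=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By Lemma~\ref{lem:pair}, $u(\Lambda_b-\lambda\Lambda_1)$ annihilates $\cV$. Hence, it differs
from some $g\in\cY^-$ by an element of $\cP'$. If $S\in\cC$ and $Su=\chi u$, then \eqref{eq:z}
gives $(S^--\chi)g\in\cP'\cap\cY^-=\{0\}$. We take $\mathbf g=(g,-\rho g)$.

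2. Write $\mathbf g=(g,-\rho g)$ and $U_1\mathbf g=(y,\rho y)$. The functions $g$ and $y$ are
holomorphic on $\CC\setminus[-1,1]$, are meromorphic at infinity, and can be continued along
every path that avoids $\pm b$ and $\pm1$. The expansion of $(y,\rho y)$ at $1$ has no
logarithm, as $U_1^2=0$. Thus, $y$ is meromorphic at $\pm1$, and its continuations from both
sides agree on $(b,1)$ and $(-1,-b)$. There is no logarithm at $b$ either, so that the same
argument applies at $\pm b$. Hence, $y$ is rational. As $(y,\rho y)$ lies in $\cW_b$ and is a
coefficient of $\log x$ in $\cW_1$, we obtain $y\in\cP\cap\cY^+=\cV$.

For $z=g+y\Lambda_1$, the pair $(z,-\rho z)=\mathbf g+(y,\rho y)\Lambda_1$ has expansions in
$\cW_1$ and $\cW_b$ without logarithms. By the same reasoning, $z\in\cP'$. Let $\overline y\in\cV$
have the conjugate coefficients. Lemma~\ref{lem:pair} yields
\[
\int_{-1}^1|y|^2w\,\mathrm dt=[z-g,\overline y]=0 .
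\]
Thus, $y=0$ and $g=z\in\cP'\cap\cY^-=\{0\}$.
\end{proof}

\noindent Fix $\mu_0\in\CC$. Let $\mathcal O$ be the ring of holomorphic germs at $\mu_0$ and
$\mathbb M$ its field of fractions. We regard $\cC$ as a $\CC[\mu]$-algebra, with $\mu$ acting
as $T$, and put $\cE=\mathcal O\otimes_{\CC[\mu]}\cC$ and $\cF=\mathbb M\otimes_{\CC[\mu]}\cC$.
Through the above matrices, $\cF$ acts on $\mathbb M^{2\ell}\oplus\mathbb M^{2\ell}$.

\begin{lemma}\label{lem:max}
The algebra $\cF$ is a product of fields, and each of the two summands $\mathbb M^{2\ell}$ is a
free $\cF$-module of rank one. The algebra $\cE\subset\cF$ is finite over $\mathcal O$ and
contains every element of $\cF$ whose matrix is holomorphic at $\mu_0$.
\end{lemma}

\begin{proof}
Multiplication by $T$ raises the order by exactly $2\ell$, and $G_k=\CC^2$ for large $k$. Hence,
$\cC$ is a finitely generated torsion-free $\CC[\mu]$-module with $\dim\cC/T\cC=2\ell$, that is,
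a free module of rank $2\ell$. It has no nilpotent elements, and the characteristic is zero.
Therefore, $\cF$ is a product of fields with $\dim_{\mathbb M}\cF=2\ell$.

Let $S\in\cC$ vanish on all $\cS_\mu^+$. Then it vanishes on the kernel of
$(T-\mu_1)\cdots(T-\mu_k)$ in $\cY^+$ for any distinct $\mu_i$. By Lemma~\ref{lem:sol}(2), the
first $2\ell k$ coefficients are arbitrary in this kernel. Hence, $S\cY^+=0$, and so $S=0$. The
same holds for $\cS^-_\mu$. Faithfulness persists under the flat extension to $\mathbb M$.
A faithful $\cF$-module of dimension $\dim_{\mathbb M}\cF$ is free of rank one.

Suppose that the last assertion is false. We multiply a counterexample by a power of
$\mu-\mu_0$ and subtract an element of $\cE$ to obtain a counterexample $S/(\mu-\mu_0)$ with
$S\in\cC$. Then $S$ vanishes on $\cS_{\mu_0}$. Division with remainder gives
$S=S_1(T-\mu_0)+S_2$, where $S_2$ has order less than $2\ell$ and the coefficients may have poles
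at $\pm b$ and $\pm1$. The solutions in $\cS_{\mu_0}$ have arbitrary Cauchy data, so that
$S_2=0$. By the surjectivity in Lemma~\ref{lem:sol}, $\mathbf S_1$ preserves $\cW_b$ and
$\cW_1$, and $S_1$ preserves $\cY^+$. In particular, $S_1$ has no poles at $\pm b$. The operator
$(T-\mu_0)S_1(T-\mu_0)=(T-\mu_0)S$ is formally symmetric, and $T-\mu_0$ is not a zero divisor.
Thus, $S_1^*=S_1$. By Lemma~\ref{lem:local}, $S/(\mu-\mu_0)=S_1$ lies in $\cC$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sep}
If every admissible operator has the same eigenvalue on two Slepian functions, then these
functions are proportional.
\end{lemma}

\begin{proof}
Let $u$ be one of the two functions, and let $Tu=\mu_0u$. The algebra $\cE$ acts on
$\mathbf u\in\cS_{\mu_0}$ through a character $\chi:\cE\to\CC$, which is the same for both
functions. Let $\mathfrak m=\ker\chi$.

By Lemma~\ref{lem:max}, $J$, $U_b$, and $U_1$ are $2\times2$ matrices over $\cF$. Their traces
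vanish, because $J=\operatorname{diag}(1,-1)$ and $U_c^2=0$. The anticommutator of two such
matrices is a scalar. Hence,
\begin{equation}\label{eq:anti}
JU_b+U_bJ,\qquad JU_1+U_1J,\qquad U_bU_1+U_1U_b
\end{equation}
are elements of $\cF$. They are holomorphic and thus belong to $\cE$. They lie in $\mathfrak m$,
since $J\mathbf u=\mathbf u$ and $U_c\mathbf u=0$.

As a finite algebra over the Henselian ring $\mathcal O$, $\cE$ is a product of local rings.
Let $e$ be the idempotent of the factor that belongs to $\mathfrak m$, and let
$\mathcal N^\pm$ be the images of $e$ in the two summands $\mathcal O^{2\ell}$. They are free
$\mathcal O$-modules of the same rank $\dim_{\mathbb M}e\cF$. Consider
\[
\Xi_c=\tfrac12(1+J)U_c:\ \mathcal N^-\to\mathcal N^+ .
\]
We claim that $\Xi_b$ is bijective. Otherwise, its value at $\mu_0$ has a nonzero kernel in
$e\cS^-_{\mu_0}$. This kernel is a finite-dimensional module over the local ring $e\cE$, so it
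contains some $\mathbf g\ne0$ with $\mathfrak m\mathbf g=0$. The first two elements in
\eqref{eq:anti} annihilate $\mathbf g$, which means that $U_c\mathbf g\in\cS^+_{\mu_0}$.
In particular, $U_b\mathbf g=\Xi_b\mathbf g=0$. The third element then gives
$U_bU_1\mathbf g=0$. This contradicts Lemma~\ref{lem:mon}(2).

The map $\Xi_1\Xi_b^{-1}$ commutes with $\cF$. By Lemma~\ref{lem:max}, it is the multiplication
by some $\phi\in e\cF$. On $\mathcal N^-$, this element acts as $\Xi_b^{-1}\Xi_1$. Its matrix is
therefore holomorphic on both summands, and $\phi\in\cE$. For the vector $\mathbf g$ of
Lemma~\ref{lem:mon}(1), which lies in $e\cS^-_{\mu_0}$, we obtain
\[
\lambda\mathbf u=\Xi_1\mathbf g=\phi\,\Xi_b\mathbf g=-\chi(\phi)\,\mathbf u .
\]
As $\phi$ depends only on $\mathfrak m$, both functions have the concentration eigenvalue
$-\chi(\phi)$. Lemma~\ref{lem:K} completes the proof.
\end{proof}

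\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Take two Slepian functions that are not proportional. By Lemma~\ref{lem:sep}, the operators with
equal eigenvalues on them form a subalgebra $\cC'\subset\cC$ of codimension one. Let $m$ be
minimal with $\cC_m\not\subset\cC'$. It suffices to show that $m\le\ell_*$. We have $m\ge\nu$ by
Theorem~\ref{thm:commute}(3). Define $G'_k$ for $\cC'$ in the same way as $G_k$ for $\cC$. Then
\[
\dim G'_m\le1,\qquad \Gamma:=\sum_{k=0}^m(2-\dim G'_k)\le\nu^2+1 .
\]
Hence, a nonzero linear form $\delta_+\gamma_++\delta_-\gamma_-$ vanishes on $G_m'$, and so on
$G'_kG'_{m-k}$ for $0\le k\le m$.

If $\delta_+\delta_-\ne0$, then $\dim G'_k+\dim G'_{m-k}\le2$ for all $k$. This gives
$\Gamma\ge m+1$ and $m\le\nu^2\le\ell_*$.

Otherwise, let $\delta_-=0$, say. Put $\epsilon_k=1$ if $\gamma_+$ vanishes on $G'_k$, and
$\epsilon_k=0$ if not. Then $\epsilon_k+\epsilon_{m-k}\ge1$ and $2-\dim G'_k\ge\epsilon_k$. For
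$k<\nu$, the space $\cC_k$ consists of the constants, so that $2-\dim G'_k=\epsilon_k+1$. It
follows that $\Gamma\ge(m+1)/2+\nu$, that is, $m\le2\nu^2-2\nu+1$.
\end{proof}

\section{Scalar, Vector, and Tensor Slepian Functions}

For any region, the vector problem decouples into the spin weights $0,\pm1$, and the problem for
tensors of rank 2 decouples into the spin weights $0,\pm1,\pm2$ \cite[Section 4]{MPS}. We now
give closed formulas for these cases. It suffices to treat $N\ge0$, because conjugation by
$\mathcal A$ changes the sign of $N$. We return to the functions $f=f(t)$ and write $M=L+1$.
Adjoints refer to $\mathrm dt$. With $j$ replaced by $-i\partial_\varphi$, each of the operators
below becomes a single operator on the sphere.

\subsection{Scalar Slepian Functions}

If $N=0$ or $j=0$, then $\nu=0$ and $\rho$ is admissible. The even and the odd functions
decouple, and the tridiagonal matrices of Simons and Dahlen \cite{SD} for the azimuthal order
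$n_j$ apply.

\subsection{Vector Slepian Functions}

Let $\Pi_\pm=\frac12(1\pm(-1)^L\mathcal A)$. On $\cP^0$, $\Pi_+$ projects onto the degrees $n$
with even $L-n$, and $\Pi_-$ onto those with odd $L-n$. Let $e_n$ be the coordinate vector of
$\psi^1_n$.

\begin{theorem}\label{thm:vector}
Let $N=1$, $1\le|j|\le L$, $0<b<1$, and $Z=t\,\ethb_1-Ms$. The second-order operator
\[
\mathcal J^1=b^2\,\ethb_1^{\,*}\,\Pi_+\ethb_1-Z^*\Pi_-Z
\]
preserves the bandlimit and commutes with the concentration operator of the belt. On the
bandlimited functions, it has the pentadiagonal matrix
\begin{gather}
b^2\sum_{L-n\text{ even}}n(n+1)\,e_ne_n^{\mathrm T}
-\sum_{L-n\text{ odd}}\frac{v_nv_n^{\mathrm T}}{n(n+1)},\label{eq:penta}\\
v_n=n(n-M)\alpha^1_n\,e_{n-1}+jM\,e_n+(n+1)(n+1+M)\alpha^1_{n+1}\,e_{n+1},\notag
\end{gather}
where $|j|\le n\le L$ in both sums. This matrix has a simple spectrum.
\end{theorem}

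\begin{proof}
Since $\Pi_-t=t\Pi_+$, we have
\[
\mathcal J^1=\ethb_1^{\,*}\sigma\Pi_+\ethb_1
+M\bigl(s\Pi_-t\,\ethb_1+\ethb_1^{\,*}t\,\Pi_-s\bigr)-M^2s^2\Pi_- .
\]
The first-order terms $\pm s^2t\partial\,\Pi_-$ in the bracket cancel. Hence, (A1) follows as in
Lemma~\ref{lem:basis}.

From $s=\ethb_1t-t\,\ethb_1$, we get $Z=(M+1)t\,\ethb_1-M\ethb_1t$. By \eqref{eq:ladder},
\eqref{eq:rec}, and $n\alpha^1_n=\sqrt{n^2-1}\,\alpha^0_n$, the row $n$ of the matrix of
$Z:\cP^1\to\cP^0$ is $-v_n^{\mathrm T}/\sqrt{n(n+1)}$. Thus, the matrix of $\mathcal J^1$ on
$\cP^1$ is \eqref{eq:penta} with sums over all $n\ge|j|$. The vector $v_{L+1}$ has no component
$e_L$, so that the degrees $n\le L$ decouple from the others. The commutation now follows as in
Theorem~\ref{thm:commute}(1).

Let $g$ be an eigenvector of \eqref{eq:penta} with the eigenvalue $\chi$. For odd $L-n$, put
$y_n=v_n^{\mathrm T}g/(n(n+1))$. The row $n$ then reads
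\begin{equation}\label{eq:row}
\chi g_n=-jMy_n .
\end{equation}
If $\chi=0$, then all $y_n$ vanish. The other rows give $g_n=0$ for even $L-n$, and $y_n=0$ then
gives $g=0$. Hence, $\chi\ne0$. Let $m$ be the largest index with $g_m\ne0$, and suppose that
$m<L$. If $L-m$ is even, then $y_{m+1}\ne0$, which contradicts \eqref{eq:row}. If $L-m$ is odd,
then the row $m+1$ gives $y_m=0$, which again contradicts \eqref{eq:row}. Thus, every eigenvector
has $g_L\ne0$, and the spectrum is simple.
\end{proof}

\subsection{Tensor Slepian Functions}

\begin{theorem}\label{thm:tensor}
Let $N=2$, $L\ge2$, $|j|\le L$, $0<b<1$, and $\pi_j(t)=t^2-2jt+2j^2-1$. The fourth-order operator
\begin{align*}
\mathcal J^2={}&(-1)^L\bigl[\eth_1\eth_0\,\sigma^2\,\eth_{-1}\eth_{-2}
+2M^2\,\eth_1\,s^2\sigma\,\eth_{-2}+M^2(M^2-1)s^4\bigr]\mathcal A\\
&-2M\bigl[\eth_1\,\sigma\pi_j\,\ethb_2+(M^2-1)s^2\pi_j\bigr]
\end{align*}
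preserves the bandlimit and commutes with the concentration operator of the belt. Its matrix is
symmetric with at most nine diagonals. For given $L$ and $j$, its spectrum on the bandlimited
functions is simple for all but finitely many $b$.
\end{theorem}

\begin{proof}
Every term is formally symmetric, because $\eth_N^*=-\ethb_{N+1}$ and
$\rho\,\ethb_N\rho=-\eth_{-N}$. Condition (A1) and the band structure follow as in
Lemma~\ref{lem:basis}. We show that the bandlimit is preserved. With
$\omega=((1+t)/(1-t))^{j/2}$, we have
\[
\eth_N=\omega^{-1}s^{N+1}\partial\,s^{-N}\omega,\qquad
\ethb_N=\omega s^{1-N}\partial\,s^N\omega^{-1}.
\]
For $f\in\cP^2$, the function $h=s^2\omega^{-1}f$ is a polynomial, and $f$ is bandlimited by $L$
exactly if $\deg h\le M+1$. The polynomial that belongs to $\mathcal J^2f$ is
$(-1)^js^4\omega^{-2}\mathcal Gh$, where
\begin{gather*}
\mathcal G=(-1)^L\bigl[\partial^2\sigma^2\partial^2+2M^2\partial\sigma\partial+M^2(M^2-1)\bigr]\rho
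+\partial\sigma Q\partial+(M^2-1)Q,\\
Q=2M\Bigl(\frac{t+1}{t-1}\Bigr)^j\frac{\pi_j(t)}{t^2-1}=2M+Q_3t^{-3}+O(t^{-4})
\end{gather*}
with a constant $Q_3$. We need $\mathcal Gh=O(t^{M-3})$ for $\deg h\le M+1$.

The operator $\mathcal L=-\partial\sigma\partial$ satisfies
$\mathcal Lt^n=n(n+1)t^n-n(n-1)b^2t^{n-2}$ and
$\partial^2\sigma^2\partial^2=\mathcal L^2-2\mathcal L$. Let $\mathcal G_0$ be $\mathcal G$ with
$Q$ replaced by $2M$. On polynomials with $(-1)^L\rho h=\theta h$, $\theta=\pm1$, we find
\[
\mathcal G_0=\theta\bigl(\mathcal L-(M+\theta)(M+2\theta)\bigr)\bigl(\mathcal L-M(M-\theta)\bigr).
\]
For $\theta=1$, the two factors remove the powers $t^{M+1}$ and $t^{M-1}$. For $\theta=-1$, they
remove $t^M$ and $t^{M-2}$. Hence, $\deg\mathcal G_0h\le M-3$. The difference
$\mathcal G-\mathcal G_0$ lowers degrees by at least $3$, and the coefficient of $t^{M-2}$ in
$(\mathcal G-\mathcal G_0)t^{M+1}$ is $Q_3[-(M+1)(M-1)+M^2-1]=0$. Thus, the bandlimit is
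preserved, and the commutation follows as in Theorem~\ref{thm:commute}(1).

Finally, the matrix is a polynomial in $b$. By Lemma~\ref{lem:known}, its leading coefficient is
diagonal with the distinct entries $(-1)^{L+n}(n+2)!/(n-2)!$. The discriminant of the
characteristic polynomial is therefore a nonzero polynomial in $b$.
\end{proof}

\noindent For any exceptional value of $b$, Theorem~\ref{thm:simple} provides an operator of
order at most $10$ with a simple spectrum. By Theorem~\ref{thm:commute}(3), no nonconstant
admissible operator has a lower order than $\mathcal J^1$ or $\mathcal J^2$, respectively, when
$|j|\ge N$.

\section{Conclusions}

\subsection{Summary of the construction}

The Slepian functions of the double polar cap and the belt are eigenvectors of band matrices
whose bandwidth is bounded in terms of the spin weight alone. For general $N$, one solves the
linear system \eqref{eq:system} for the coefficients of the $E_{k,i}$ and $F_{r,i}$ with
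$\ell=\ell_*$. The size of this system does not depend on $L$. A generic real solution has a
simple spectrum, and its matrix follows from \eqref{eq:ladder} and \eqref{eq:rec} without any
integration, since $s$ is the commutator of $\eth$ or $\ethb$ with $t$. For $|N|\le2$,
Theorems~\ref{thm:vector} and~\ref{thm:tensor} give commuting operators directly.

\subsection{Outlook}

The least order of a nonconstant admissible operator lies between $2\nu$ and
$2\lceil\nu^2/2\rceil$. These bounds agree for $\nu\le2$. For $\nu\ge3$, we expect the upper bound
to be sharp for generic parameters, but we have not proved this. We also do not know whether
exceptional values $b\in(0,1)$ occur in Theorem~\ref{thm:tensor}. Our results give no lower bound
for the gaps between the eigenvalues, and numerical tests remain to be carried out. Belts that
are not symmetric about the equator are not covered.

\end{document}
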